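# Elliptic character values and Kazhdan's pairing formula via a contracting chain map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a reductive group over a non-archimedean local field, and let $\rho$ be a finitely generated admissible representation of $G$. A theorem of Schneider–Stuhler and Bezrukavnikov identifies the character of $\rho$ on the elliptic set with the orbital integral of the Hattori–Stallings rank of $\rho$. It implies Kazhdan's formula for the Euler characteristic of Ext groups.

We give a short proof, which starts from an arbitrary finite projective resolution. Using only the Jacquet functor, we deform the identity map of the resolution to a chain map that moves everything towards a finite-dimensional subspace. The theorem then becomes the ordinary Hopf trace formula.

## Introduction

**1.** Let $G$ be the group of points of a connected reductive group over a non-archimedean local field $F$. Representations are smooth, over a field $k$ of characteristic $0$. The Hecke algebra of locally constant compactly supported measures is denoted by $\mathcal H$. Except in Lemma 2.1 and Section 4, the center of $G$ is compact.

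A finitely generated admissible representation $\rho$ has a character $\chi_\rho$ and a Hattori–Stallings rank $\langle\rho\rangle\in\mathcal H/[\mathcal H,\mathcal H]$. For elliptic $g$ put $O_g(r\,dx)=\int_G r(x^{-1}gx)\,dx$. The main theorem of the second chapter of Bezrukavnikov's thesis [B] is the identity

$$\chi_\rho(g)=O_{g^{-1}}(\langle\rho\rangle).\tag{1}$$

For $\operatorname{char}F=0$ and $k=\mathbb C$ it leads to the formula conjectured by Kazhdan [K],

$$\sum_i(-1)^i\dim\operatorname{Ext}^i_G(\rho_1,\rho_2)=\int_{Ell}\chi_{\rho_1}(g^{-1})\chi_{\rho_2}(g)\,d\mu(g).\tag{2}$$

Here $Ell$ is the set of regular semisimple elliptic conjugacy classes, and $d\mu$ is the measure given by the Weyl integration formula. We prove both statements in the full generality of [B]. The first chapter of [B], on sheaves and dualities, is independent of them and is not treated here.

**2.** The first proof is due to Schneider and Stuhler [SS]. It uses a particular resolution of $\rho$, built from filtration subgroups attached to the facets of the Bruhat–Tits building. Meyer and Solleveld [MS] proved that this complex stays acyclic on convex subcomplexes, which gives the character formula more directly. Bestvina and Savin [BS] found a short proof of its exactness. These arguments all depend on how the filtration subgroups vary along the building.

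The proof in [B] allows any resolution. It constructs two multifiltrations on the Hecke algebra and compares them, using intertwining operators and the matrix Paley–Wiener theorem.

The proof below needs neither the special resolution nor any spectral theory. Its inputs are the three textbook facts listed in 0.3, the first of which is already needed to define $\langle\rho\rangle$. The deduction of (2) also avoids Kazhdan's density theorem, which is used in [B].

**3.** The right side of (1) is the alternating sum of the diagonal entries of $g$ acting on a resolution of $\rho$. The left side is the trace on homology. We therefore need a Hopf formula for an infinite-dimensional complex.

Take coinvariants under a small compact open subgroup $K$. Near infinity the resulting complex looks like its Jacquet module for a maximal parabolic $LU$. A central element $a\in L$ acts there as an outward translation. Since $\rho_U$ is admissible, $1$ equals a polynomial in $a^{-1}$ without constant term on $\rho_U$. Thus, locally at infinity, the identity is homotopic to a map that moves inward.

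An induction on the degree combines these local homotopies into one homotopy of finite propagation. Such a homotopy does not change the diagonal sum, because an elliptic element moves distant points a long way. For a map that moves inward, the Hopf formula is a statement of finite-dimensional linear algebra.

Several ideas here come from earlier work.

- Working with an arbitrary resolution, and reading the orbital integral as a diagonal sum, follows [B].
- Lemma 1.4a) is a one-sided version of the comparison in [B] between $K\backslash G/K$ and the asymptotic cones. It is closely related to Jacquet's lemma.
- Chain maps homotopic to the identity that push in a given direction, and the passage from these to a contraction, appear for discrete groups in the work of Bieri–Renz [BR] and Bieri–Geoghegan [BG].
- Making a map contracting in order to simplify a Lefschetz formula is familiar from Fujiwara's work [Fu].
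- Lemma 4.1 follows the pattern of Dat's proof of the Selberg principle [D].

No result of these papers is used.

## Preliminaries and notations

An element of $G$ is called *elliptic* if it lies in no proper parabolic subgroup. For a regular semisimple element this means that its centralizer is compact. The elliptic set is open, since the flag varieties $G/P$ are compact. We shall prove the following two theorems.

**Theorem 0.1.** *Let $\rho$ be finitely generated and admissible. The function $g\mapsto O_{g^{-1}}(\langle\rho\rangle)$ is defined and locally constant on the elliptic set. For every $f\in\mathcal H$ supported in that set,*
$$\operatorname{tr}\rho(f)=\int_G O_{g^{-1}}(\langle\rho\rangle)\,f(g).$$
*Thus (1) holds for all elliptic $g$, in any characteristic of $F$.*

**Theorem 0.2.** *Let $\operatorname{char}F=0$ and $k=\mathbb C$, and let the center of $G$ be arbitrary. Then (2) holds for all finitely generated admissible $\rho_1,\rho_2$.*

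**0.3. Standard facts.** Fix a maximal split torus $T$ and a system of simple roots. Let $T^+$ consist of those $t\in T$ with $|\alpha(t)|\le1$ for every simple root $\alpha$.

a) Every finitely generated representation has a finite resolution by finitely generated projective ones (Bernstein; see [BD] and [V, Proposition 37]).

b) There are a compact open subgroup $K_0$ and a compact set $D$ with $G=K_0T^+D$. Moreover, $K_0$ has arbitrarily small open normal subgroups $K$ such that $K=K^+K^0K^-$ for every standard parabolic $P=LU$. Here $K^+=K\cap U$, $K^0=K\cap L$ and $K^-=K\cap U^-$, where $P^-=LU^-$ is the opposite parabolic. See [BD, 2.1] or [R, V.5].

c) The Jacquet functor $V\mapsto V_U$ is exact. It takes finitely generated admissible $G$-modules to finitely generated admissible $L$-modules [R, Chapter VI].

We write $k[Y]$ for the vector space with basis $Y$, and $A(y',y)$ for the matrix entries of an operator $A$ on it, so that $Ay=\sum A(y',y)y'$. The stabilizer of $y$ in a group $\Gamma$ is $\Gamma_y$. "Almost all" means all but finitely many.

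**0.4. The rank as a matrix.** Fix a resolution $Q_\bullet\to\rho$ as in 0.3a). For a small compact open subgroup $J$, each $Q_i$ is a direct summand of $k[Y_i]$, where $Y_i$ is a finite disjoint union of copies of $G/J$. Put $Y=\coprod Y_i$, and write $(-1)^y=(-1)^i$ for $y\in Y_i$.

Let $E$ be an equivariant projector of $k[Y]$ onto $\bigoplus Q_i$, preserving degrees. Extend the differential $d$ by zero on $\ker E$. Then $d=Ed=dE$.

By definition, $\langle\rho\rangle$ is the alternating sum of the diagonal entries of $E$, viewed as a matrix over $\mathcal H$. It is represented by the measure $r\,dx$, where

$$r(x)=\sum_y(-1)^y\operatorname{vol}(J)^{-1}E(xy,y)\tag{3}$$

and $y$ runs over the base points of the copies of $G/J$. Since $E(x^{-1}gxy,y)=E(gxy,xy)$, we get

$$O_g(\langle\rho\rangle)=\sum_{y\in Y}(-1)^yE(gy,y).\tag{4}$$

## 1. Geometry at infinity: distance and height

**1.1.** The group $G$ is compactly generated. Hence $Y$ is the vertex set of a connected graph whose edges form finitely many $G$-orbits. We include among the edges all pairs $y\ne y'$ for which $d(y',y)$ or $E(y',y)$ is nonzero. The valence is bounded by some $v\ge2$.

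For a subgroup $\Gamma\subset G$ we give $\Gamma\backslash Y$ the metric of the quotient graph. Note that $k[\Gamma\backslash Y]=k[Y]_\Gamma$. Two elements of $k[Y]$ are *congruent mod $\Gamma$* if they have the same image in this space. An operator has *propagation* $\le R$ if its matrix entries vanish on pairs at distance $>R$. Thus $d$ and $E$ have propagation $\le1$.

By 0.3b), $Y=K_0T^+Y^\circ$ for a finite set $Y^\circ$. The center of $G$ is compact, so the set of $t\in T^+$ with $|\alpha(t)|\ge\varepsilon$ for all simple $\alpha$ is compact. This gives:

$(*)$ *For each $\varepsilon>0$, almost every $y\in Y$ has the form $xty_0$, where $x\in K_0$, $y_0\in Y^\circ$, $t\in T^+$, and $|\alpha(t)|<\varepsilon$ for some simple root $\alpha$.*

Once $\alpha$ is chosen, $P=LU$ denotes the standard maximal parabolic whose radical contains the root $\alpha$. As $|\alpha(t)|\to0$ with $t\in T^+$, we have $tut^{-1}\to1$ for $u\in U$, and $t^{-1}ut\to1$ for $u\in U^-$. Both limits are uniform on compact sets.

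**Lemma 1.2.** *Let $\omega$ be a compact set of elliptic elements, and let $R\ge0$. Only finitely many $y\in Y$ satisfy $\operatorname{dist}(y,gy)\le R$ for some $g\in\omega$.*

*Proof.* We may assume that $\omega$ is stable under conjugation by $K_0$. If the claim fails, $(*)$ provides $\alpha$, $y_0$, and sequences $g_n\in\omega$, $t_n\in T^+$ such that $|\alpha(t_n)|\to0$ and $\operatorname{dist}(t_ny_0,g_nt_ny_0)\le R$. The elements $x_n=t_n^{-1}g_nt_n$ then stay in a compact set. Passing to a subsequence, let $g_n\to g\in\omega$ and $x_n\to x$.

Let $\xi_0$ be the base point of $G/P^-$. The elements $t_n$ contract the dense open cell $U\xi_0$ to $\xi_0$, uniformly on compact sets. Choose $\xi$ such that both $\xi$ and $x\xi$ lie in this cell. Then
$$g\xi_0=\lim g_nt_n\xi=\lim t_nx_n\xi=\xi_0.$$
So $g\in P^-$, a contradiction. ∎

In particular, for $g\in\omega$ the sum (4) involves a fixed finite set of terms. This proves the first assertion of Theorem 0.1.

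Now fix $K$ as in 0.3b), and put $S=K\backslash Y$. Define the *height* of $y\in Y$ by the size of its $K$-orbit:
$$\ell(y)=\log_v|Ky|.$$
Since $K$ is normal in $K_0$, this function is $K_0$-invariant. In particular it descends to $S$. For $c$ in $k[Y]$ or $k[S]$, let $\ell(c)$ be the maximum of $\ell$ on the support of $c$, with $\ell(0)=-\infty$.

**Lemma 1.3.** a) *The height changes by at most $1$ along an edge.*

b) *For compact $\omega\subset G$, the difference $\ell(gy)-\ell(y)$ is bounded above for $g\in\omega$, $y\in Y$.*

c) *Only finitely many $y$ have height below a given bound.*

*Proof.* a) If $y'$ is adjacent to $y$, every point of $Ky'$ is adjacent to a point of $Ky$. Hence $|Ky'|\le v|Ky|$.

b) We have $|Kgy|=|g^{-1}Kgy|\le[g^{-1}Kg:g^{-1}Kg\cap K]\cdot|Ky|$, and the index is bounded on $\omega$.

c) In the notation of $(*)$, $|Kxty_0|\ge|t^{-1}K^+t\,y_0|$. As $|\alpha(t)|\to0$, the group $t^{-1}K^+t$ eventually contains any given compact subset of $U$. The orbit $Uy_0$ is infinite, so the right side tends to infinity. ∎

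For each simple root $\alpha$ choose $a\in T$, central in $L$, with $|\alpha(a)|<1$. Put $K_\infty=UK^0$. Conjugation by $a^{-1}$ preserves this group, and multiplies its Haar measure by $v^\delta$ for some $\delta>0$.

**Lemma 1.4.** *Fix $\alpha$ and a finite set $\Omega\subset Y$. Let $t\in T^+$ have $|\alpha(t)|$ small enough. Then:*

a) *Two points of $t\Omega$ lie in one $K$-orbit if and only if they lie in one $K_\infty$-orbit. Hence congruence mod $K$ and congruence mod $K_\infty$ agree on $k[t\Omega]$.*

b) *If $y$ and $a^{-1}y$ lie in $t\Omega$, then $\ell(a^{-1}y)=\ell(y)-\delta$.*

*Proof.* The set of $p\in P$ with $p\Omega\cap\Omega\neq\emptyset$ is compact. Let $U_1\subset U$ be its image under the projection $P=UL\to U$. For small $|\alpha(t)|$, the group $t^{-1}K^-t$ fixes $\Omega$ pointwise, and $tU_1t^{-1}\subset K^+$.

Let $y,y'\in t\Omega$. The first property gives $Ky=K^+K^0y\subset K_\infty y$. Conversely, suppose that $y'=uly$ with $u\in U$, $l\in K^0$. Then $t^{-1}ut\in U_1$, so $u\in K^+$ and $ul\in K^+K^0$. This proves a).

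Taking $y'=y$ shows that $(K_\infty)_y\subset K^+K^0$. Therefore
$$|Ky|=\operatorname{vol}(K^+K^0)\big/\operatorname{vol}\big((K_\infty)_y\big).$$
The stabilizer of $a^{-1}y$ is $a^{-1}(K_\infty)_y\,a$, which gives b). ∎

## 2. The contracting chain map

We begin with a homotopy on the Jacquet module $k[U\backslash Y]$. The operators induced by $d$ and $E$ keep their names.

**Lemma 2.1.** *Let $P=LU$ be any parabolic subgroup, and let $a$ be central in $L$. There exist a polynomial $\varphi$ with $\varphi(0)=0$ and an $L$-equivariant operator $\eta$ of degree $1$ on $k[U\backslash Y]$ with the following property. Put $\psi=\varphi(a^{-1})$ and $\sigma_n=1+\psi+\dots+\psi^{n-1}$. Then for all $n\geq1$,*

$$E-\psi^nE=d\,\eta\sigma_n+\eta\sigma_n\,d.\tag{5}$$

*The operator $\eta$ has finite propagation.*

*Proof.* The group $L$ acts on $U\backslash Y$ with finitely many orbits and compact open stabilizers. So $k[U\backslash Y]$ is a projective $L$-module, and by 0.3c) the image of $E$ is a projective resolution of $\rho_U$.

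The module $\rho_U$ is generated by its finite-dimensional space of invariants under some compact open subgroup. The central element $a^{-1}$ acts invertibly on this space. Hence $\varphi(a^{-1})=1$ on $\rho_U$ for some $\varphi$ with $\varphi(0)=0$.

Thus $1-\psi$ is an endomorphism of a projective resolution that induces zero on $\rho_U$. It is therefore null-homotopic. Extending the homotopy by zero on $\ker E$, we get $E-\psi E=d\eta+\eta d$. Multiplication by $\sigma_n$ gives (5).

Finally, $\eta$ has finite propagation because it commutes with $L$, which acts by isometries with finitely many orbits. ∎

Apply this lemma to the pairs $(P,a)$ attached to the simple roots. Let $C\ge0$ bound the propagation of the resulting operators $\eta$. The key point of the next lemma is that the loss in height is $C$, however large $R$ and $N$ may be.

**Lemma 2.2.** *For any $R,N\ge0$ there is $R'$ such that the following holds for almost all $s\in S$. Let $c\in k[S]$ be homogeneous, supported within distance $R$ of $s$, and such that*
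$$\ell(dc)\le\ell(s)-N-C.$$
*Then there is $b=Eb\in k[S]$ of degree $\deg c+1$, supported within distance $R'$ of $s$, such that*
$$\ell(Ec-db)\le\ell(s)-N.$$

*Proof.* Fix $\alpha$ and $y_0\in Y^\circ$. Choose $n$ with $n\delta\ge R+1+N$, and let $B$ be the ball of radius $R+1$ about $y_0$. Let $\Omega$ be a ball about $y_0$ that contains the $(C+1)$-neighborhood of $a^{-j}B$ for $0\le j\le n\deg\varphi$. (Put $\deg0=0$.) Let $R'$ be the largest radius of these balls $\Omega$, over all $\alpha$ and $y_0$.

The group $K_0$ acts on $S$, preserves distance and height, and commutes with $d$ and $E$. So by $(*)$ it suffices to treat $s=Kty_0$, with $|\alpha(t)|$ so small that Lemma 1.4 applies to $\Omega$.

Lift $\eta$, one basis vector at a time, to an operator $\tilde\eta$ on $k[Y]$ of degree $1$ and propagation $\le C$. The polynomials $\psi$ and $\sigma_n$ in $a^{-1}$ act on $k[Y]$ as well. Lift $c$ to a homogeneous $\tilde c\in k[Y]$ supported within distance $R$ of $ty_0$. Let $c'$ be the sum of the terms of $d\tilde c$ of height $\le\ell(s)-N-C$. The hypothesis on $dc$ says that $d\tilde c\equiv c'$ mod $K$. Put
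$$\tilde b=E\tilde\eta\sigma_n\tilde c.$$
Since $t$ commutes with $a$ and acts by isometries, all chains in this proof are supported in $t\Omega$.

By Lemma 1.4a), $d\tilde c\equiv c'$ mod $K_\infty$. The operator $\eta\sigma_n$ commutes with $K^0$, so $\tilde\eta\sigma_n$ preserves congruence mod $K_\infty$. Hence (5) gives

$$E\tilde c-d\tilde b\equiv\psi^nE\tilde c+\tilde\eta\sigma_nc'\pmod{K_\infty}.\tag{6}$$

By Lemma 1.4a) again, (6) holds mod $K$.

We now estimate the two terms on the right, using Lemmas 1.3a) and 1.4b). The operator $\psi^n$ is a combination of powers $a^{-j}$ with $j\ge n$. So the first term has height at most
$$\ell(s)+R+1-n\delta\le\ell(s)-N.$$
The operator $\sigma_n$ does not raise the height of $c'$, and $\tilde\eta$ raises height by at most $C$. So the second term also has height at most $\ell(s)-N$. Take $b$ to be the image of $\tilde b$ in $k[S]$. ∎

**Proposition 2.3.** *For every $N\geq0$ there is an operator $h$ on $k[S]$, of degree $1$ and finite propagation, such that the chain map $\Phi=E-dh-hd$ satisfies*
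$$\ell(\Phi s)\le\ell(s)-N\qquad\text{for almost all }s\in S.$$

*Proof.* We show by induction on $i$ that, for every $N$, such an $h$ can be constructed in degrees $\le i$, with $Eh=h$. For $i=-1$ there is nothing to prove.

For the inductive step, take $h$ in degrees $<i$ as given for the number $N+C+1$. For $s$ of degree $i$ put $c=s-hds$. This chain is supported within a distance $R$ of $s$, where $R$ is independent of $s$. Since $Ed=d$ and $d^2=0$,
$$dc=ds-dhds=\Phi(ds).$$
The graph $S$ is locally finite. So for almost all $s$, the inductive estimate applies to every point in the support of $ds$. These points have height $\le\ell(s)+1$, whence $\ell(dc)\le\ell(s)-N-C$.

For almost all $s$, Lemma 2.2 now supplies $b$, and we set $hs=b$. For the remaining $s$ we set $hs=0$. The propagation of $h$ remains finite. In the first case
$$\Phi s=Es-hds-db=Ec-db,$$
which has height at most $\ell(s)-N$.

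The complex has finite length, so the induction terminates. ∎

## 3. End of the proof: the Hopf formula

Let $f\in\mathcal H$ have support $\omega$ in the elliptic set. Choose $K$ in 0.3b) so small that $f$ is $K$-biinvariant. Then $f$ acts on $k[S]=k[Y]_K$ and commutes with $d$ and $E$. If an operator $A$ on $k[S]$ has finitely many nonzero diagonal entries, we put
$$\operatorname{str}A=\sum_{s\in S}(-1)^sA(s,s).$$

**Lemma 3.1.** a) *If $A$ has finite propagation, then $(fA)(s',s)=0$ for almost all pairs with $\operatorname{dist}(s,s')\le1$. In particular $\operatorname{str}(fA)$ is defined.*

b) *If $h$ has degree $1$ and finite propagation, then $\operatorname{str}\big(f(dh+hd)\big)=0$.*

c) $\operatorname{str}(fE)=\int_GO_{g^{-1}}(\langle\rho\rangle)\,f(g)$.

*Proof.* a) Let $A$ have propagation $\le R$. A nonzero entry yields $y\in Y$ and $g\in\omega$ with $\operatorname{dist}(Ky,s)\le R$ and $Kgy=s'$. Then $\operatorname{dist}(y,xgy)\le R+1$ for some $x\in K$. Since $xg\in\omega$, Lemma 1.2 confines $y$ to a finite set. The same then holds for $s$ and $s'$.

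b) Since $fd=df$, we have
$$\operatorname{str}(fdh)=\sum_{s,s'}(-1)^s\,d(s,s')\,(fh)(s',s).$$
This double sum is finite by a). The same sum with the sign $(-1)^{s'}$ equals $\operatorname{str}(fhd)$. In each nonzero term the two signs are opposite.

c) For $y\in s$ the vector $fEy$ is $K$-invariant and independent of the choice of $y$. Hence $(fE)(s,s)=\sum_{y\in s}(fE)(y,y)$. Also $(fE)(y,y)=\int_GE(g^{-1}y,y)f(g)$. Now sum over $s$ and use (4). ∎

**3.2. Proof of Theorem 0.1.** By Lemma 1.3b), choose $N$ such that $\ell(gy)<\ell(y)+N$ for all $g\in\omega$, $y\in Y$. Take $\Phi$ from Proposition 2.3, and put $\Psi=f\Phi$. By Lemma 3.1,

$$\operatorname{str}\Psi=\int_GO_{g^{-1}}(\langle\rho\rangle)\,f(g).\tag{7}$$

The chain map $\Psi$ strictly lowers the height of almost every $s$. Choose $m$ larger than the heights of the exceptional $s$ and of their images under $\Psi$. Let $W$ be the span of all $s$ of height $\le m$.

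The space $W$ is $\Psi$-stable, and it accounts for all nonzero diagonal entries of $\Psi$. By Lemma 1.3c), $W$ is finite-dimensional, and every vector is carried into $W$ by some power of $\Psi$. So $\Psi$ is locally finite, and we have the Fitting decomposition
$$k[S]=V^0\oplus V^\times.$$
Here $\Psi$ is locally nilpotent on $V^0$ and invertible on $V^\times\subset W$. Both summands are subcomplexes, because $d$ commutes with $\Psi$. The Hopf formula for the finite-dimensional complex $V^\times$ gives
$$\operatorname{str}\Psi=\operatorname{str}(\Psi|W)=\operatorname{str}(\Psi|V^\times)=\operatorname{str}\big(\Psi|H_*(V^\times)\big).$$

The homology of $k[S]$ is $\rho_K\oplus(\ker E)_K$, with $\rho_K$ in degree $0$. On it $\Psi$ acts as $fE$, that is, by $f$ on the first summand and by zero on the second. Therefore $H_*(V^\times)$ is the invertible Fitting component of $f$ on $\rho_K$, and
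$$\operatorname{str}\Psi=\operatorname{tr}(f|\rho_K)=\operatorname{tr}\rho(f).$$
Together with (7), this proves the theorem. ∎

## 4. Elliptic pairing

Now $\operatorname{char}F=0$, $k=\mathbb C$, and the center of $G$ is arbitrary. We use the Weyl integration formula and two results of Harish-Chandra.

- The character $\chi_\rho$ is a locally integrable function [HC2, Theorem 16.3].
- Let $P=LU$ be a parabolic, and let $g\in L$ be regular semisimple in $G$. Then $u\mapsto g^{-1}u^{-1}gu$ is a bijection of $U$ with constant Jacobian $j(g)=|\det(1-\operatorname{Ad}g^{-1}\,|\operatorname{Lie}U)|\neq0$ [HC1, Lemma 22].

**Lemma 4.1.** *Let $g$ be a regular element of a noncompact maximal torus $Z$, and let $r$ be as in (3). Then $\int_{Z\backslash G}r(x^{-1}gx)\,dx=0$.*

*Proof.* Let $L$ be the centralizer of the maximal split subtorus of $Z$, and let $P=LU$ be a parabolic with this Levi factor. The case $P=G$ is allowed. Choose a central element $a\in L$ and a rational character $\nu$ of $L$ with $|\nu(a)|\ne1$.

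Write $\bar y$ for the image of $y$ in $U\backslash Y$. For an $L$-equivariant operator $A$ of degree $0$ on $k[U\backslash Y]$, put
$$\tau(A)=\sum_{\bar y}(-1)^{y}\operatorname{vol}(L_{\bar y})^{-1}\int_{Z\backslash L}A(l^{-1}gl\,\bar y,\bar y)\,dl,$$
where $\bar y$ runs over representatives of the $L$-orbits. This is the orbital integral on $L$ of the alternating Hattori–Stallings trace of $A$. Orbital integrals vanish on commutators, so (5) gives $\tau(E)=\tau(\psi^nE)$ for every $n$.

If $\tau(a^{-i}E)\neq0$, then $a^ig$ is $L$-conjugate to an element of a fixed compact set. Applying $|\nu|$ shows that $i$ is bounded. Since $\psi^n$ involves only powers $a^{-i}$ with $i\ge n$, we conclude that $\tau(E)=0$.

It remains to compare $\tau(E)$ with the integral in the statement. By (3), that integral equals
$$\sum_{y\in Z\backslash Y}(-1)^y\operatorname{vol}(Z_y)^{-1}E(gy,y).$$
Give $P=LU$ the left Haar measure $dl\,du$. The $P$-orbit of $y$ contributes
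$$(-1)^y\operatorname{vol}(P_y)^{-1}\int_{Z\backslash L}\int_UE(u^{-1}l^{-1}gl\,u\,y,\;y)\,du\,dl.$$
By the change of variables recalled above, the inner integral equals
$$j(g)^{-1}\int_UE(l^{-1}gl\,u\,y,y)\,du=j(g)^{-1}\operatorname{vol}(U_y)\,E(l^{-1}gl\,\bar y,\bar y).$$
Since $\operatorname{vol}(P_y)=\operatorname{vol}(U_y)\operatorname{vol}(L_{\bar y})$, the sum over all $P$-orbits is $j(g)^{-1}\tau(E)=0$. ∎

**4.2. Proof of Theorem 0.2.** Apply 0.4 to $\rho_1$. The dimension of $\operatorname{Hom}_G(Q_i,\rho_2)$ is the trace of the projector induced by $E$ on $\operatorname{Hom}_G(k[Y_i],\rho_2)$. The latter space is a finite sum of copies of $\rho_2^J$. The diagonal block belonging to a base point $y$ is the action of the measure $\operatorname{vol}(J)^{-1}E(xy,y)\,dx$. Taking the alternating sum, we obtain
$$\sum_i(-1)^i\dim\operatorname{Ext}^i_G(\rho_1,\rho_2)=\operatorname{tr}\rho_2(r\,dx)=\int_G\chi_{\rho_2}(x)\,r(x)\,dx.$$

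The last integral converges absolutely, so the Weyl integration formula applies to it. By Lemma 4.1, the noncompact maximal tori contribute zero. The compact ones contribute
$$\int_{Ell}\chi_{\rho_2}(g)\,O_g(\langle\rho_1\rangle)\,d\mu(g).$$
If the center of $G$ is noncompact, there are no compact maximal tori, and both sides of (2) vanish. Otherwise $O_g(\langle\rho_1\rangle)=\chi_{\rho_1}(g^{-1})$ by Theorem 0.1, and (2) follows. ∎
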